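\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,indentfirst}
\usepackage[bookmarks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{Odd degree characters over real fields and the order of rational elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

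\begin{document}
\maketitle

\begin{abstract}
We prove that all rational elements of a finite group are $2$-elements if and only if every absolutely irreducible rational representation in which a Sylow $2$-subgroup stabilizes a line has odd degree. The same equivalence holds over every real field. This strengthens a theorem of N.~Grittini, conjectured by P.~H.~Tiep and H.~P.~Tong-Viet, and supplies a converse.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $K$ be a subfield of $\R$. We call $x\in G$ a \textit{$K$-element} if $\chi(x)\in K$ for all $\chi\in\irr(G)$. For $K=\Q$ these are the rational elements, and for $K=\R$ they are the real elements.

Following the work of Navarro and Tiep \cite{NT} on groups with two rational characters, Tiep and Tong-Viet \cite{TTV} conjectured that the rational elements of $G$ are $2$-elements whenever all its rational irreducible characters have odd degree. They proved this when no $\PSL_2(3^f)$ with $f$ odd is involved in $G$, and Grittini \cite{Gr} proved it in general (see also \cite{Gr2} for the structure of such groups). The implication cannot be reversed, as $D_8$ shows.

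For real characters more is known. The real elements of $G$ are $2$-elements exactly when a Sylow $2$-subgroup $P$ is normal \cite{DNT}. Extending results of Dolfi, Navarro and Tiep \cite{DNT} and of Malle and Navarro \cite{MN}, Dolfi, Tiep and Zeng \cite[Theorem~B]{DTZ} recently showed that this happens if and only if every irreducible constituent of $(1_P)^G$ afforded by a real representation has odd degree. In this paper we obtain a characterization of this kind over $\Q$, and in fact over every real field.

\begin{main}
Let $G$ be a finite group, let $P$ be a Sylow $2$-subgroup of $G$ and let $K$ be a subfield of $\R$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every $K$-element of $G$ is a $2$-element.
\item Every $K$-valued $\chi\in\irr(G)$ such that $\chi_P$ has a linear constituent has odd degree.
\item Every absolutely irreducible $KG$-module containing a $P$-invariant line has odd dimension.
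\item Every absolutely irreducible $KG$-module containing a nonzero $P$-fixed vector has odd dimension and, if $\sqrt5\notin K$, then $A_6$ is not a composition factor of $G$.
\end{enumerate}
\end{main}

For $K=\Q$, the implication (c)$\Rightarrow$(a) reaches the conclusion of \cite{Gr} from a weaker hypothesis. The only characters that need to be tested are those that have Schur index $1$ and a linear constituent on $P$, and this weaker hypothesis is also necessary. For $K=\R$, the equivalence of (a) and (d) is the degree criterion of \cite[Theorem~B]{DTZ}. Intermediate fields refine that criterion prime by prime: a real element of odd prime order $p$ forces an absolutely irreducible representation of even degree over $\Q(\cos(2\pi/p))$.

The clause on $A_6$ cannot be removed. This group has rational elements of order $3$, and its irreducible characters of even degree have degrees $8$, $8$ and $10$. The first two have field of values $\Q(\sqrt5)$, and the third is not a constituent of $(1_P)^G$.

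The proofs in \cite{NT,TTV,Gr} use characters induced from characters whose degree and determinantal order are powers of an odd prime. Such characters need not have fixed vectors: this already fails for the canonical extension to $7^{1+2}\rtimes Q_8$ of a character of degree $7$. We therefore carry a Sylow $2$-subgroup along the whole construction, and Lemma~\ref{eigen} is what makes this possible. We also need a stronger result on almost simple groups than the one in \cite{TTV}. It relies on the classification of finite simple groups.

\section{Results}

Our notation follows \cite{Is}, and $K\subseteq\R$ is fixed. We write $\Q_n$ for the $n$th cyclotomic field and $n_2$ for the $2$-part of $n$. Let $\G=\gal(\Q_n/\Q)$, where $n$ is a multiple of the orders of the groups under discussion. Let $\sigma_k\in\G$ raise roots of unity to the $k$th power, and let $\G_K$ be the subgroup fixing $K\cap\Q_n$. Thus $x$ is a $K$-element if and only if it is conjugate to $x^k$ for all $\sigma_k\in\G_K$.

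For a character $\chi$ of a group with Sylow $2$-subgroup $P$, put $\fix(\chi)=[\chi_P,1_P]$. We call $\chi$ \textit{good} if it is irreducible of even degree, is afforded by a representation over $K$, and has $\fix(\chi)>0$. A \textit{sign character} is a linear character with values $\pm1$. We will use the following facts freely.

\begin{enumerate}[(F1)]
\item By Mackey's formula, $\fix(\psi^G)\ge\fix(\psi)$ for every character $\psi$ of a subgroup of $G$.
\item Real-valued irreducible characters have Schur index at most $2$ (Brauer--Speiser). Hence an irreducible character with values in a real field is afforded over that field if it has odd multiplicity in a character afforded over it \cite[Corollary~10.2]{Is}. This applies in particular when $\fix(\chi)$ is odd.
\item Let $N\lhd G$ have odd index and let $\theta\in\irr(N)$ be real. Then exactly one real $\chi\in\irr(G)$ lies over $\theta$ \cite[Corollary~2.2]{NT}. Moreover $\fix(\chi)=(\chi(1)/\theta(1))\fix(\theta)$ has the same parity as $\fix(\theta)$.
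\item Let $G/N$ be abelian and let $V$ be a $KG$-module with a $P$-invariant line fixed pointwise by $P\cap N$. Then the product of $V$ with some sign character of $G/N$ has a nonzero $P$-fixed vector. Such a line exists if $PN/N$ is elementary abelian and $V^{P\cap N}\ne0$.
\end{enumerate}

We start with three ways of producing characters over a small field. The first two are variants of \cite[Lemmas~2.3 and~2.5]{DTZ}. The third is a quick consequence of a theorem of Brauer; compare \cite[Theorem~B]{GLLV} for symmetric and alternating groups.

\begin{lemma}\label{odd}
Let $G/N$ be solvable and let $\theta\in\irr(N)$ be $K$-valued with $\fix(\theta)$ odd. Then some $\chi\in\irr(G\mid\theta)$ is afforded over $K$ and has $\fix(\chi)$ odd.
\end{lemma}

\begin{proof}
By (F2) it is enough to find a $K$-valued $\chi$ with $\fix(\chi)$ odd, and we may assume that $|G:N|$ is prime. If it is odd, the character in (F3) is $K$-valued by uniqueness. If it is $2$, then $\fix(\theta^G)=\fix(\theta)$ and $\theta^G$ has at most two constituents. Exactly one of them has odd $\fix$, so that one is fixed by $\G_K$.
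\end{proof}

\begin{lemma}\label{one}
Let $N\lhd G$, let $\rho$ be a character of $G$ afforded over $\Q$, and let $\theta\in\irr(N)$ satisfy $[\rho_N,\theta]=1$. Suppose that all Galois conjugates of $\theta$ are $G$-conjugate to $\theta$. Then the unique irreducible constituent $\chi$ of $\rho$ over $\theta$ is afforded over $\Q$ and has degree $|G:I_G(\theta)|\theta(1)$. If $\rho$ is a transitive permutation character of odd degree, then $\fix(\chi)>0$.
\end{lemma}

\begin{proof}
We have $[\rho,\chi]=[\chi_N,\theta]=1$, which gives the degree. By uniqueness $\chi$ is rational, and (F2) applies. In the last case, a point stabilizer contains a Sylow $2$-subgroup.
\end{proof}

\begin{lemma}\label{block}
Let $b$ be a $2$-block of $G$ that is stable under the Sylow $2$-subgroup of $\G$. Suppose that the elements of odd order of $\G$ fix every character in $\irr(b)$. Then $b$ contains a rational irreducible character $\theta$ with $\fix(\theta)$ odd.
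\end{lemma}

\begin{proof}
Let $|G|_2=2^a$ and let $b$ have defect $e$. The character $\sum_{\theta\in\irr(b)}\theta(1)\theta$ vanishes on nontrivial $2$-elements, and its degree has $2$-part $2^{2a-e}$ \cite[Corollary~3.7 and Theorem~3.28]{Nav98}. So $\sum\theta(1)\fix(\theta)$ has $2$-part $2^{a-e}$. Hence the number of $\theta\in\irr(b)$ of height zero with $\fix(\theta)$ odd is odd, and the Sylow $2$-subgroup of $\G$ fixes one of them.
\end{proof}

Let $\C$ be the class of finite groups in which every $K$-element is a $2$-element. For an odd prime $p$, put $d(p)=[\Q_p:K\cap\Q_p]$, which is even. An element $x$ of order $p$ is a $K$-element if and only if it is conjugate to $x^t$ for some $t\in\F_p^\times$ of order $d(p)$. Powers of $K$-elements are $K$-elements, so a group lies in $\C$ exactly when it has no $K$-element of odd prime order. Part (a) of the next lemma adapts \cite[Lemmas~5.1 and~5.2]{NT}.

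\begin{lemma}\label{elements}
\begin{enumerate}[(a)]
\item The class $\C$ is closed under subgroups and quotients.
\item Let $G\in\C$, let $p$ be an odd prime, and let $g\in G$ normalize an elementary abelian $p$-section $V$ of $G$. Then no eigenvalue of $g$ on $V$ has order divisible by $d(p)$.
\item Let $M\lhd G$ be a direct product of groups $\PSL_2(3^{f_i})$, with $f_i\ge3$ odd, and let $C_G(M)=1$. If $|G/M|$ is even, then some element of order $3$ in $M$ is real in $G$.
\item If $G\in\C$ has trivial solvable radical, then its socle is a direct product as in (c) and has odd index.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for subgroups. Suppose that $xN$ has odd prime order $p$ and that $(xN)^g=(xN)^t$, with $t$ of order $d(p)$. By the Frattini argument we may assume that $g$ normalizes a Sylow $p$-subgroup $R$ of $N\gen x$, and then that $g$ is a $p'$-element. Let $R_0$ be a minimal $g$-invariant subgroup of $R$ not contained in $N$. Maschke's theorem, applied to $R_0/\Phi(R_0)$, shows that $R_0$ is cyclic. So $g$ raises its elements of order $p$ to the power $t$, and $G\notin\C$.

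(b) Otherwise a power of $g$ has an eigenvalue of order $d(p)$. This eigenvalue lies in $\F_p$, so a section of $G$ has a $K$-element of order $p$, contrary to (a).

(c) Let $U$ be a Sylow $3$-subgroup of $M$. It is elementary abelian. A Sylow $3$-subgroup of $\PSL_2(3^f)$ is self-centralizing in the automorphism group, so $C_G(U)=U$. As $G=MN_G(U)$, there is an involution in $N_G(U)$. It acts nontrivially on $U$, so it inverts an element of order $3$.

(d) Every non-abelian simple group other than $\PSL_2(3^f)$, with $f$ odd, has a rational element of odd prime order \cite[Theorem~11.1]{NT}. Now apply (a) and (c).
\end{proof}

The next lemma will provide invariant maximal isotropic subspaces in certain chief factors.

\begin{lemma}\label{eigen}
Let $p$ be an odd prime and let $Y=Q\gen g$ be a $p'$-group, where $Q$ is a normal $2$-subgroup. Let $V$ be an irreducible $\F_pY$-module with a nondegenerate bilinear form that is preserved by $Q$ and is multiplied under $g$ by a scalar of order $d$. Then $g$ has an eigenvalue on $V$ of order divisible by $d$.
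\end{lemma}

\begin{proof}
Write the multiplier $Y\to\F_p^\times$ as $\tau\omega^2$, where $\tau$ has order $d_2$ and $\omega$ has order $d/d_2$. We identify $\tau$ and $\omega$ with their complex lifts. The module $V_0=V\otimes\omega^{-1}$ satisfies $V_0\cong V_0^*\otimes\tau$. Its Brauer character is the sum of the orbit of some $\alpha\in\irr(Y)$ under the automorphism $\zeta\mapsto\zeta^p$ of $\Q_{|Y|}$. Therefore
\[
\alpha=\alpha^{\sigma_k}\tau\qquad\text{for some }k=-p^j .
\]

The Sylow $2$-subgroup $R$ of $Y$ is normal, with cyclic quotient. Let $\beta\in\irr(R)$ lie under $\alpha$ and let $J$ be its inertia group. Let $\hat\beta$ be the unique extension of $\beta$ to $J$ whose determinantal order is a power of $2$. Its values lie in a cyclotomic field of $2$-power conductor. We have $\alpha=(\hat\beta\kappa)^Y$ for a unique $\kappa\in\irr(J/R)$, and neither $J$ nor $\kappa$ depends on the choice of $\beta$. The character attached in the same way to $\alpha^{\sigma_k}\tau$ is $\kappa^k$. Hence $\kappa^{p^j+1}=1$. An odd prime $\ell$ dividing $d$ divides $p-1$, so it does not divide $p^j+1$. It follows that $\alpha$ is $\ell$-rational for each such $\ell$.

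Let $E$ be the set of eigenvalues of $g$ in a representation affording $\alpha$. It is closed under $e\mapsto e^k\tau(g)$, so it contains an element $e$ of order divisible by $d_2$. For each odd prime $\ell\mid d$, it is also closed under inverting the $\ell$-part of its elements. Put $c=\omega(g)$. The product of $e_\ell c_\ell$ and $e_\ell^{-1}c_\ell$ is $c_\ell^2$, so one of these two has order divisible by the $\ell$-part of $d$. Making this choice for every $\ell$, we find $e\in E$ such that $d$ divides the order of $ec$. Finally, $ec$ is the lift of an eigenvalue of $g$ on $V$.
\end{proof}

We can now treat abelian normal subgroups. The idea of selecting an extension as the unique fixed point of a group automorphism combined with a Galois automorphism comes from \cite[Lemma~6.2]{NT} and \cite[Lemma~2.4]{Gr}.

\begin{proposition}\label{abelian}
Let $p$ be an odd prime and let $M\lhd G$ be an elementary abelian $p$-group containing a nontrivial $K$-element of $G$. If $G/M\in\C$, then $G$ has a good character.
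\end{proposition}

\begin{proof}
Put $d=d(p)$. By duality there are $1\ne\lambda\in\irr(M)$ and $g\in G$ with $\lambda^g=\lambda^t$, where $t\in\F_p^\times$ has order $d$. Let $I=I_G(\lambda)$ and let $Q$ be a Sylow $2$-subgroup of $I$. By the Frattini argument we may assume that $g$ normalizes $Q$, and then that $g$ is a $p'$-element. Put $Y=Q\gen g$, and let $a$ be the $2$-part of $g$, so that $\gen a\cap I\le Q$. Choose $\sigma\in\G$ with $\lambda^\sigma=\lambda^t$. Let $K_0=K\cap\Q_p$, and let $K_1$ be the subfield of $\Q_p$ with $[\Q_p:K_1]=d_2$. Then $K_1$ is real and has odd degree over $K_0$.

Call a character $\gamma$ of a $g$-invariant subgroup \textit{stable} if it has values in $\Q_p$ and $\gamma^g=\gamma^\sigma$. Suppose that $W$ is $g$-invariant, that $MQ\le W\le I$, and that $\gamma\in\irr(W\mid\lambda)$ is stable. Since $W\gen a\cap I=W$, the character $\gamma^*=\gamma^{W\gen a}$ is irreducible, and it has values in $K_1$. Call such a $\gamma$ \textit{admissible} if $\fix(\gamma)>0$ and $\gamma^*$ is afforded over $K_1$. The extension $\gamma_0$ of $\lambda$ to $MQ$ that is trivial on $Q$ is admissible, because $\fix(\gamma_0^*)=1$. Furthermore:
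\begin{quote}
$(*)$ Let $\gamma\in\irr(W)$ be admissible, let $W\le W_1\le I$, and let $\gamma_1\in\irr(W_1)$ be stable with $[(\gamma_1)_W,\gamma]$ odd. Then $\gamma_1$ is admissible.
\end{quote}
Indeed, $Q$ is a Sylow $2$-subgroup of both groups, so $\fix(\gamma_1)>0$. By the Clifford correspondence, $\gamma_1^*$ has odd multiplicity in $(\gamma^*)^{W_1\gen a}$, and (F2) applies.

We claim the following. \textit{Let $N\lhd T$ be $g$-invariant subgroups with $M\le N$ and $Q\le T\le I$. If $\gamma\in\irr(NQ)$ is admissible and $\theta=\gamma_N$ is irreducible, then some admissible character of $T$ lies over $\theta$.}

We argue by induction on $|T:N|$, the case $T=N$ being trivial. The group $I_T(\theta)$ contains $NQ$ and is $g$-invariant. If it is proper in $T$, we apply the inductive hypothesis to it and conclude by the Clifford correspondence and $(*)$. So assume that $\theta$ is $T$-invariant. It suffices to find a $g$-invariant subgroup $L\lhd T$ with $L>N$, and an admissible character of $LQ$ that lies over $\theta$ and is irreducible on $L$.

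Suppose first that $T/N$ has trivial solvable radical, and let $L/N=S_1\times\dots\times S_k$ be its socle. By Lemma~\ref{elements}, we have $Q\le L$ and $S_i\cong\PSL_2(q_i)$ with $q_i\equiv3\pmod8$. The Schur multiplier of $L/N$ is a $2$-group and $\theta$ extends to $NQ$, so $\theta$ has an extension $\eta$ to $L$. As $L/N$ is perfect, $\eta$ is unique, and hence stable. Write $\gamma=\eta_{NQ}\nu$, where $\nu=\nu_1\times\dots\times\nu_k$ is a linear character of $NQ/N$. This group is a product of Klein four-groups, so $\nu$ is rational, and therefore $g$-invariant. Let $\mu_i$ be the principal character of $S_i$ if $\nu_i=1$, and the Steinberg character otherwise. In the second case $\nu_i$ occurs in the restriction of $\mu_i$ with the odd multiplicity $(q_i+1)/4$. The character $\mu=\mu_1\times\dots\times\mu_k$ is rational and $g$-invariant. So $\eta\mu\in\irr(L)$ is stable, and it is admissible by $(*)$.

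Otherwise, choose a $g$-invariant $L\lhd T$ such that $L/N$ is a nontrivial elementary abelian $r$-group. If $r=2$, then $LQ=NQ$ and we take $\gamma$ itself.

Let $r$ be odd. Suppose that $N\le U\le L$, that $U$ is $Y$-invariant, and that $\eta\in\irr(U)$ is a stable $Q$-invariant extension of $\theta$. Restriction is then a bijection $\irr(UQ\mid\eta)\to\irr(NQ\mid\theta)$, by \cite[Lemma~6.8(d)]{Nav18}. So $\gamma$ and $\eta$ have a unique common extension $\gamma_1\in\irr(UQ)$. It is stable by uniqueness, and admissible by $(*)$. If moreover $\eta^L$ is irreducible, then $\gamma_1^{LQ}$ restricts to $\eta^L$ and is admissible by $(*)$. It therefore remains to find such a pair $(U,\eta)$ with $\eta^L$ irreducible.

If $r\ne p$, take $U=L$. By \cite[Theorem~6.30]{Is}, there is a unique $r$-rational $\eta\in\irr(L\mid\theta)$, and it extends $\theta$. Uniqueness makes it stable and $Q$-invariant.

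Let $r=p$. The character $\theta$ defines an alternating bilinear form on $L/N$ \cite[Section~2]{Is73}. It extends to a subgroup $U$ exactly when $U/N$ is totally isotropic, and the inertia group in $L$ of any such extension is the preimage of $(U/N)^\perp$. The form is preserved by $Q$. Since $\theta^g=\theta^\sigma$, it is multiplied under $g$ by a scalar of order $d$. Choose a maximal $Y$-invariant totally isotropic subspace $U/N$. If $(U/N)^\perp\ne U/N$, then an irreducible $Y$-submodule of $(U/N)^\perp/(U/N)$ is nondegenerate, by maximality. Lemma~\ref{eigen} then contradicts Lemma~\ref{elements}(b) for $G/M$. Hence every extension of $\theta$ to $U$ induces irreducibly to $L$.

There is an odd number of these extensions, so the set $\Omega$ of $Q$-invariant ones is nonempty. The group $A$ of $Q$-invariant characters of $U/N$ acts regularly on $\Omega$ by multiplication. The map $\rho\colon\beta\mapsto(\beta^g)^{\sigma^{-1}}$ acts compatibly on $A$ and on $\Omega$. By Lemma~\ref{elements}(b), it fixes no nontrivial element of $A$. Thus $\beta\mapsto\beta^\rho\beta^{-1}$ is a bijection of $A$, and $\rho$ has exactly one fixed point $\eta\in\Omega$. The Galois automorphisms fixing $\Q_p$ permute $\Omega$ and commute with $\rho$, so they fix $\eta$. Hence $\eta$ is stable, and the claim is proved.

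Applying the claim to $M\lhd I$ and $\gamma_0$, we obtain an admissible $\psi\in\irr(I\mid\lambda)$. The character $\chi=\psi^G$ is irreducible, and $\fix(\chi)>0$ by (F1). Its degree is even, because $d$ divides $|G:I|$. It has values in $\Q_p$ and is fixed by $\sigma$, so it has values in $K_0$. Since $\chi=(\psi^*)^G$ is afforded over $K_1$, its Schur index over $K_0$ is odd, and hence equal to $1$.
\end{proof}

We turn to non-abelian normal subgroups, beginning with $\PSL_2(3^f)$. Its character table can be found in \cite[Theorem~38.1]{Do}.

\begin{lemma}\label{psl}
Let $S=\PSL_2(q)$ with $q=3^f\ge9$, and let $\xi_1,\xi_2$ be its irreducible characters of degree $(q+(-1)^f)/2$.
\begin{enumerate}[(a)]
\item The permutation character of $S$ on its involutions is transitive of odd degree, and it contains each $\xi_i$ once.
\item Let $f$ be odd. There is a bijection $c$ from the irreducible characters of even degree to the classes of semisimple elements of order greater than $2$. It commutes with automorphisms and satisfies $c(\theta^{\sigma_k})^k=c(\theta)$. The elements of $c(\theta)$ are not $2$-elements, and $\fix(\theta)$ is odd if they have odd order.
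\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\epsilon=(-1)^f$. The centralizer $D$ of an involution is dihedral of order $q-\epsilon$ and has odd index. Let $T$ be its cyclic subgroup of index $2$. On $T\setminus\{1\}$, the character $\xi_i$ equals $\epsilon$ times the quadratic character of $T$, and its value on involutions is $1$. Its sums over $T$ and over $D\setminus T$ are therefore both $(q-\epsilon)/2$.

(b) The characters $\theta$ of degree $q\pm1$ correspond to the $S$-classes of pairs $(T,\alpha)$, where $T$ is a cyclic torus of order $(q\mp1)/2$ and $\alpha\in\irr(T)$ has order $e>2$. Here $\theta=\pm(\alpha+\bar\alpha)$ on $T\setminus\{1\}$. Choose $y\in T$ with $\alpha(y)=\exp(2\pi i/e)$. The element $y^{|T|/e}$ does not depend on $y$ and has order $e$. Let $c(\theta)$ be its class. This is a bijection with the stated equivariance. Since $4\nmid|T|$, the integer $e$ is not a power of $2$. If $e$ is odd, then $\fix(\theta)$ is $(q+1)/4$ or $(q-7)/4$, and both are odd because $q\equiv3\pmod8$.
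\end{proof}

For $f$ odd we set $c(\theta)=\{1\}$ when $\theta(1)$ is odd, and we extend $c$ componentwise to direct products of such groups.

\begin{proposition}\label{pslodd}
Let $M\lhd G$ be a direct product of groups $S_i\cong\PSL_2(3^{f_i})$, with $f_i\ge3$ odd, and let $C_G(M)=1$. If $M$ contains a $K$-element $x$ of $G$ of odd prime order, then $G$ has a good character.
\end{proposition}

\begin{proof}
Suppose that $|G/M|$ is even. By Lemma~\ref{elements}(c), there are $u=(u_i)\in M$ of order $3$ and $g\in G$ with $u^g=u^{-1}$. Put $\theta_i=1$ if $u_i=1$. Otherwise let $\theta_i$ be the one of the two complex conjugate characters $\xi_1,\xi_2$ of $S_i$ whose value at $u_i$ has positive imaginary part. Then $\theta=\prod\theta_i$ has field of values $\Q_3$, and $\theta^g=\bar\theta\ne\theta$. Complex conjugation acts without fixed points on the $G$-orbit of $\theta$, so this orbit has even size. Let $G$ act on the set of elements of $M$ all of whose components are involutions. Lemmas~\ref{psl}(a) and~\ref{one} give a good character.

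Suppose that $|G/M|$ is odd. Then $x$ is real in $M$, so its order is not $3$. Let $\theta\in\irr(M)$ be the unique character with $x\in c(\theta)$ whose components are principal or of even degree. It is real of even degree, and $\fix(\theta)$ is odd. As $x$ is a $K$-element, Lemma~\ref{psl}(b) shows that every $\G_K$-conjugate of $\theta$ is $G$-conjugate to $\theta$. Hence the unique real character of $G$ over $\theta$ is $K$-valued. It is good by (F2) and (F3).
\end{proof}

For most groups of Lie type, we apply Lemma~\ref{block} to a block labelled by a rational semisimple element of order $3$ or $5$. Rational elements of these orders were already exploited in \cite{NT}. We refer to \cite[Chapters~13 and~14]{DM} for Lusztig series and Gelfand--Graev characters. We write $\SL_n^+=\SL_n$ and $\SL_n^-=\mathrm{SU}_n$.

\begin{proposition}\label{lie}
Let $S$ be a simple group of Lie type in odd characteristic $r$. If $r=3$, assume that $S$ is not of type $A_1$, $A_2$, ${}^2A_2$, $G_2$, ${}^2G_2$ or ${}^3D_4$. Then $S$ has a rational irreducible character $\theta$ of even degree with $\fix(\theta)$ odd.
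\end{proposition}

\begin{proof}
Write $S=[H,H]$ with $H$ of adjoint type, and let $H^*$ be the dual group, which is of simply connected type. If $r\ge5$, let $s$ have order $\ell=3$ in a long root subgroup $\SL_2(r)$ of $H^*$. If $r=3$, let $s$ have order $\ell=5$ in a subgroup $\Sp_4(3)$ of $H^*$, embedded naturally when $H^*=\SL_n^\pm(q)$. In both cases $s$ is rational. In particular, $C=C_{H^*}(s)$ has even index.

The union of the series $\E(H,st)$, where $t$ runs over the $2$-elements of $C$, is a union of $2$-blocks \cite{BM}. By \cite[Theorem~5.1]{SV}, if $\chi\in\irr(H)$ has Jordan decomposition $(x,\nu)$, then $\chi^{\sigma_k}$ has Jordan decomposition $(x^k,\nu^{\sigma_k})$. So the semisimple character $\chi_s$ is rational. The fields of values of unipotent characters have $2$-power degree \cite[Corollary~4.5.6]{GM}, and so does $\Q_{o(st)}$. Consequently, the elements of odd order of $\G$ fix every $\chi\in\E(H,st)$.

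The characters of $H/S$ are the linear characters $\hat z$ with $z\in Z(H^*)$, and $\hat z\,\E(H,x)=\E(H,zx)$. For $\chi\in\E(H,st)$, put $Z_\chi=\{z:\hat z\chi=\chi\}$. Then $[\chi_S,\chi_S]=|Z_\chi|$, and $st$ is conjugate to $stz$ for all $z\in Z_\chi$. For $t=1$ this forces $|Z_\chi|$ to be odd. So $(\chi_s)_S$ has an odd number of irreducible constituents, and one of them is fixed by the Sylow $2$-subgroup of $\G$. Let $b$ be its $2$-block. Every $\theta\in\irr(b)$ lies under a character $\chi$ in the block of $\chi_s$ \cite[Theorem~9.4]{Nav98}, say $\chi\in\E(H,st)$. By Lemma~\ref{block}, it is enough to show that every such $\theta$ has even degree and is fixed by each $\sigma\in\G$ of odd order.

The Sylow $2$-subgroup of $Z_\chi$ acts freely, by multiplication, on the $C$-class of $t$. Hence $|Z_\chi|_2$ divides $|C:C_C(t)|$. Now $|H^*:C_C(t)|_2$ divides $\chi(1)$, and $|H^*:C|$ is even. So $2|Z_\chi|_2$ divides $\chi(1)$. Since $\chi(1)/\theta(1)$ divides $|Z_\chi|$, the degree $\theta(1)$ is even.

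The automorphism $\sigma$ permutes the constituents of $\chi_S$ and commutes with the transitive action of $H$ on them. Its orbits thus have a common odd length, which divides $|Z_\chi|$. We are done if $Z_\chi$ is a $2$-group.

Otherwise $s$ is conjugate to $sz$ for some central $z\ne1$ of odd order, necessarily of order $\ell$. Then either $H^*=\SL_n^\pm(q)$, or $\ell=3$ and $H^*$ has type $E_6$ or ${}^2E_6$. On the natural module, respectively the $27$-dimensional module, all $\ell$th roots of unity must occur equally often as eigenvalues of $s$. In type $E_6$ the multiplicities are $15,6,6$, which is impossible. In type $A$ they are $n-\ell+1,1,\dots,1$, so $n=\ell$ and $s$ is regular. Then $st$ is regular, and $\chi$ occurs exactly once in the Gelfand--Graev character $\mu^H$, where $\mu$ is a regular linear character of the unitriangular group. So exactly one constituent of $\chi_S$ lies over $\mu$. For $k\in\F_r^\times$, the characters $\mu$ and $\mu^k$ are conjugate under the image in $S$ of $\diag(k^{(\ell-1)/2},\dots,k,1,k^{-1},\dots,k^{-(\ell-1)/2})$. Hence $\sigma$ fixes that constituent, and therefore all of them.
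\end{proof}

The families left out of Proposition~\ref{lie} need separate arguments.

\begin{proposition}\label{small}
Let $q=3^f$. Let $S$ be one of $\PSL_2(q)$ with $f$ even, $\SL_3^\pm(q)$, $G_2(q)$, ${}^3D_4(q)$, or ${}^2G_2(q)$ with $f\ge3$ odd. If $S\le X\le\aut(S)$ and $X\not\cong A_6$, then $X$ has a good character whose kernel does not contain $S$.
\end{proposition}

\begin{proof}
Put $A=\aut(S)$, let $Q$ be a Sylow $2$-subgroup of $S$, and let $\phi$ be the field automorphism induced by cubing. A good character of a subgroup of $A$ containing $X$ restricts to a good character of $X$, provided that it is irreducible on $S$.

\medskip
\textit{Let $S=\PSL_2(q)$ with $f$ even.} The characters $\xi_i$ are rational, and their stabilizer $A_0=S\gen\phi$ has index $2$ in $A$. If $X\not\le A_0$, then Lemmas~\ref{psl}(a) and~\ref{one} give a good character of degree $q+1$. If $q=9$ and $X=A_0\cong S_6$, we take the character of degree $16$. So assume that $X\le A_0$ and $q>9$.

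Let $B=UT$ be the standard Borel subgroup, and choose $Q\le N_S(T)$ to be $\phi$-invariant. Let $\alpha\in\irr(T)$ have order $4$. The character $\theta=\alpha^S$ is irreducible of degree $q+1$, rational and $A$-invariant. We have $\theta_B=\alpha+\bar\alpha+\beta_1+\beta_2$, where the $\beta_i$ are the nonlinear irreducible characters of $B$. They are rational and $\phi$-invariant, and each restricts to the regular character of $T$. The permutation character of $B$ on $\F_q$ is $1+\beta_1+\beta_2$, so $\beta_1$ extends to a $\Q B\gen\phi$-module by Lemma~\ref{one}. Inducing this module to $A_0$ and using Lemma~\ref{one} again, we see that $\theta$ extends to a $\Q A_0$-module $V$.

If $f\equiv2\pmod4$, then $|Q|=8$, and $\theta$ has values $-2$ and $0$ on elements of orders $2$ and $4$. So $\fix(\theta)=(q-9)/8>0$. Since $|A_0/S|_2=2$, we conclude by (F4). If $4\mid f$, then $\theta$ has value $2$ on involutions, and both $V^T$ and $V^{N_S(T)}$ have dimension $2$. Thus $V^T\subseteq V^Q$. The $T$-fixed vectors in the $\beta_1$-component of $V$ form a $\phi$-invariant line, and (F4) applies again.

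\medskip
\textit{Let $S=\SL_3^\delta(q)$.} Here $Z(S)=1$ and $A=S\rtimes D$, where $D$ is the abelian group generated by $\phi$ and, if $\delta=+$, by the graph automorphism. The dual group has a unique class of regular semisimple elements of order $4$, with eigenvalues $1,\pm\sqrt{-1}$. The corresponding Deligne--Lusztig character $\theta=\pm R_T(\lambda)$ is irreducible of even degree, rational and $A$-invariant. It occurs once in the Gelfand--Graev character $\mu^S$.

We may take $\mu$ to be $D$-invariant. Namely, on the upper unitriangular group $U$, let it be defined by the absolute trace $\Tr(u_{12}+u_{23})$ if $\delta=+$, and by $\Tr(u_{12})$ if $\delta=-$. The element $h=\diag(-1,1,-1)$ inverts $\mu$ and commutes with $D$. So $U\gen hD$ has a quotient $S_3$, whose $2$-dimensional rational representation induces to an extension of $\mu^S$ to $A$. By Lemma~\ref{one}, $\theta$ extends to a $\Q A$-module $V$.

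Suppose that $f$ is odd, so that $|A/S|_2=2$. By (F4) it suffices to show that $\fix(\theta)>0$, and we use the character formula for $R_T(\lambda)$. If $\delta=+$, then $Q$ is semidihedral of order $16$, and $\theta$ has values $q^3-1$, $q-1$, $2$, $0$ on elements of orders $1,2,4,8$. If $\delta=-$, then $Q\cong C_4\wr C_2$ and $\theta(1)=(q-1)(q^2-q+1)$. The value of $\theta$ is $1-q$ on the seven involutions, $q-1$ on the six non-regular elements of order $4$, $2$ on the ten regular ones, and $0$ on the elements of order $8$. So $\fix(\theta)$ equals $(q^3+5q+6)/16$ or $(q(q-1)^2+20)/32$, respectively.

Suppose that $f$ is even. Now $\theta$ is induced from a linear character of order $4$ of a Borel subgroup $B$, and this character is fixed by $\phi^2$. So the restriction of $V$ to $A_1=S\gen{\phi^2}$ is induced, over $\mathbb C$, from a linear character of $B\gen{\phi^2}$. The group $A/A_1$ is an elementary abelian $2$-group. By (F4) and Mackey's formula, it suffices to show that a Sylow $2$-subgroup $P_1$ of $A_1$ has a regular orbit on $S/B$.

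If $\delta=+$, let $P_1$ be generated by the diagonal $2$-elements, the $2$-part of $\phi^2$, and the negative of the permutation matrix of $(1\,2)$. Let $a$ generate $\F_q^\times$, and consider the flag formed by the point $\gen{(1,1,1)}$ and the line $ax_1+x_2=(1+a)x_3$. An element of $P_1$ fixing the point has trivial diagonal part. If it is nontrivial, it replaces $a$ by $a^{3^j}$ with $0<j<f$, or by $a^{-3^j}$ with $0\le j<f$, and so it moves the line. If $\delta=-$, then $|P_1|=16f_2^2$. Every involution of $A$ fixes $q+1$ of the $q^3+1$ isotropic points. Since $16f^2-1<q^2-q+1$, some point is fixed by no involution of $P_1$.

\medskip
\textit{Let $S=G_2(q)$ or ${}^3D_4(q)$,} and put $e=1$ or $3$, respectively. The set $\Omega$ of long root subgroups is the point set of a generalized hexagon of order $(q,q^e)$, and $S$ acts on it with rank $4$. Let $A_0\le A$ be the type-preserving subgroup. By \cite[Section~6.5]{BCN}, the collinearity graph has the integer eigenvalues $q-1\pm q^{(e+1)/2}$, with multiplicities
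\[
\tfrac16q(q+1)^2(q^2+q+1)\quad\text{and}\quad\tfrac12q(q+1)^2(q^2-q+1)\qquad\text{if }e=1,
\]
\[
\tfrac12q^3(q^3+1)^2\quad\text{and}\quad\tfrac12q^3(q+1)^2(q^4-q^2+1)\qquad\text{if }e=3.
\]
Let $V\subseteq\Q\Omega$ be either of these two eigenspaces. It is a $\Q A_0$-module that is absolutely irreducible for $S$, and its dimension is even and greater than $2q^2$.

A Sylow $2$-subgroup $P_0$ of $A_0$ centralizes an involution $z\in S$. The group $O^{3'}(C_S(z))$ is the central product of a long root $\SL_2(q)$ and a short root $\SL_2(q^e)$ \cite[Table~4.5.1]{GLS}. So $P_0$ permutes the set $\Delta$ of the $q+1$ long root subgroups in the first factor, and these points are pairwise opposite. Let $(E_{xy})$ be the matrix of the orthogonal projection $E$ onto $V$. Then $E_{xx}=\dim V/|\Omega|$, and $E_{xy}=wE_{xx}$ for opposite points, where $w$ is a constant. More than half of the points are opposite to $x$, so the identity $E_{xx}=\sum_yE_{xy}^2$ gives $w^2<2/\dim V<q^{-2}$. Hence the characteristic function $1_\Delta$ satisfies
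\[
\gen{E1_\Delta,1_\Delta}=(q+1)(1+qw)E_{xx}>0 ,
\]
and $E1_\Delta$ is a nonzero $P_0$-fixed vector of $V$.

If $e=3$, then $A=A_0$ and we are done. If $e=1$, then $|A:A_0|=2$, and $A$ acts on the incidence graph of the hexagon. One of its eigenvalues $\sqrt{3q}$ and $\sqrt q$ is an integer. The corresponding eigenspace is a $\Q A$-module, and restriction of functions to $\Omega$ identifies it with one of the two choices for $V$. We conclude by (F4).

\medskip
\textit{Let $S={}^2G_2(q)$;} see \cite{Wa} for the facts used here. Since $7\mid q^3+1$, there is a maximal torus $T$ of order $q+1$ or $q\pm\sqrt{3q}+1$ whose order is divisible by $7$. The group $N_S(T)/T\cong C_6$ acts without fixed points on the cyclic odd part of $T$. So if $\lambda\in\irr(T)$ has order $7$, then $\theta=\pm R_T(\lambda)$ is irreducible and rational, of even degree $(q^3+1)(q-1)/|T|$. If $|T|$ is odd, then $\theta$ has $2$-defect zero, so $\fix(\theta)$ is odd. If $|T|=q+1$, then $\theta$ has value $3(q-1)$ on the seven involutions of $Q\cong C_2^3$. Thus $\fix(\theta)=(q-1)(q^2-q+22)/8$, which is odd because $q\equiv3\pmod8$. Now apply Lemma~\ref{odd}.
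\end{proof}

\begin{proposition}\label{almost}
Let $X$ be almost simple with socle $S$, where $S\not\cong\PSL_2(3^f)$ for $f$ odd. If $X\cong A_6$, assume that $\sqrt5\in K$. Then $X$ has a good character whose kernel does not contain $S$.
\end{proposition}

\begin{proof}
Since $X/S$ is solvable, by Lemma~\ref{odd} it is enough to find a $K$-valued $\theta\in\irr(S)$ of even degree with $\fix(\theta)$ odd. Characters of $2$-defect zero have odd $\fix$. So a character of degree $8$ works for $X=A_6$, and the Steinberg character works for groups of Lie type in characteristic $2$. Here we regard $\Sp_4(2)'$ as $\PSL_2(9)$, $G_2(2)'$ as $\SL_3^-(3)$ and ${}^2G_2(3)'$ as $\SL_2(8)$, and we treat the Tits group with the sporadic groups. Odd characteristic is covered by Propositions~\ref{lie} and~\ref{small}.

Let $S=A_n$ with $n\ge7$. We exhibit a good character of $S_n$ labelled by a partition that is not self-conjugate. If $n$ is odd, take $(n-1,1)$, which occurs in the natural permutation character, of odd degree. If $n$ is even, the permutation character on perfect matchings has odd degree and contains every partition with even parts \cite[Chapter~VII, (2.4)]{Mac}. If $4\mid n$, take $(n-2,2)$, of degree $n(n-3)/2$. If $n\equiv2\pmod8$, take $(n-4,4)$, of degree $n(n-1)(n-2)(n-7)/24$. If $n\equiv6\pmod8$, then $n\ge14$ and a Sylow $2$-subgroup has at least three orbits on points. It then has two independent fixed vectors in the deleted permutation module, and hence a nonzero fixed vector in its exterior square. This gives $(n-2,1,1)$, of even degree $(n-1)(n-2)/2$.

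For twelve of the sporadic groups, a rational $\theta$ of even degree with $\fix(\theta)$ odd is recorded in the proof of \cite[Lemma~3.3]{DTZ}:
\begin{center}\small
\begin{tabular}{c|cccccc}
$S$&$M_{12}$&$M_{22}$&$M_{23}$&$M_{24}$&$HS$&$J_2$\\
$\theta(1)$&144&210&22&2024&22&288\\\hline
$S$&$McL$&$Ru$&$Suz$&$Co_1$&$Co_3$&$B$\\
$\theta(1)$&22&3654&3432&376740&7084&347643114
\end{tabular}
\end{center}
For the others we use the known character tables \cite{Atlas} and $2$-blocks \cite{La}. The groups $J_3$, $Co_2$, $Fi_{22}$, $HN$, $Th$ and $M$ have a rational character of $2$-defect zero. The groups $J_1$, $Fi_{24}'$, $He$ and $O'N$ have a unique $2$-block of defect $1$, $2$, $3$ and $3$, respectively. The characters in these blocks have even degree and at most quadratic fields of values, so Lemma~\ref{block} applies. Each remaining group has a transitive action of odd degree that extends to $\aut(S)$, in whose character exactly one constituent has the degree shown:
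\begin{center}\small
\begin{tabular}{c|ccccc}
$S$&$M_{11}$&${}^2F_4(2)'$&$Fi_{23}$&$Ly$&$J_4$\\\hline
degree of the action&11&1755&31671&9606125&173067389\\
$\theta(1)$&10&78&782&45694&1776888
\end{tabular}
\end{center}
This constituent has multiplicity one and is therefore rational, so Lemma~\ref{one} applies.
\end{proof}

The last proposition gives the converse direction. It is stated slightly more generally than we need, for the sake of the induction.

\begin{proposition}\label{converse}
Let $G\in\C$, let $P$ be a Sylow $2$-subgroup of $G$, and let $\chi\in\irr(G)$ be such that $\chi_P$ has a linear constituent $\nu$. Suppose that for each $\sigma\in\G_K$ we have $\chi^\sigma=\epsilon_\sigma\chi$, where $\epsilon_\sigma$ is a linear character of $2$-power order. Then $\chi(1)$ is odd.
\end{proposition}

\begin{proof}
We use induction on $|G|$. Each $\epsilon_\sigma$ is trivial on $\ker\chi$, so we may assume that $\chi$ is faithful. Suppose that $G$ has a minimal normal subgroup $V$ that is a $p$-group.

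If $p$ is odd, let $1\ne\lambda\in\irr(V)$ lie under $\chi$. Since $(\chi_V)^\sigma=\chi_V$ for all $\sigma\in\G_K$, the character $\lambda$ is $G$-conjugate to $\lambda^t$ for some $t$ of order $d(p)$. This contradicts Lemma~\ref{elements}(b).

If $p=2$, put $\mu=\nu_V$ and $T=I_G(\mu)$, so that $P\le T$. The constituents of $\chi_V$ are rational, and their number $|G:T|$ is odd. Multiplication by $(\epsilon_\sigma)_V$ permutes them, so $(\epsilon_\sigma)_V=1$. The Clifford correspondent $\psi\in\irr(T\mid\mu)$ of $\chi$ therefore satisfies $\psi^\sigma=(\epsilon_\sigma)_T\psi$. Also $\psi_P$ contains $\nu$. If $T<G$, then $\psi(1)$ is odd by induction, and so is $\chi(1)$. If $T=G$, then $\mu$ extends to $P$, so by \cite[Theorem~6.26]{Is} it has an extension $\hat\mu$ to $G$, which we may take of $2$-power order. The inductive hypothesis applies to $\hat\mu^{-1}\chi\in\irr(G/V)$.

We may now assume that $G$ has trivial solvable radical. Its socle $M$ is as in Lemma~\ref{elements}(d). If $\chi(1)$ is even, then a constituent $\theta$ of $\chi_M$ has even degree. Every $\G_K$-conjugate of $\theta$ lies under $\chi$, so it is $G$-conjugate to $\theta$. By Lemma~\ref{psl}(b), the elements of $c(\theta)$ are $K$-elements of $G$ that are not $2$-elements. This is a contradiction.
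\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{converse} shows that (a) implies (b), and clearly (b) implies (c). Since $A_6\notin\C$, Lemma~\ref{elements}(a) then shows that (a) also implies (d).

Suppose that $G\notin\C$. We prove by induction on $|G|$ that one of the following holds:
\begin{enumerate}[(i)]
\item $G$ has a good character;
\item $\sqrt5\notin K$, the group $A_6$ is a composition factor of $G$, and $G$ has an absolutely irreducible $KG$-module of even dimension with a $P$-invariant line.
\end{enumerate}
In either case both (c) and (d) fail, so this will complete the proof.

By induction, we may assume that every proper quotient of $G$ lies in $\C$. Let $x$ be a $K$-element of odd prime order. It lies in every nontrivial normal subgroup, so $G$ has a unique minimal normal subgroup $M$, and $x\in M$. If $M$ is abelian, then (i) holds by Proposition~\ref{abelian}.

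Otherwise $M=S_1\times\dots\times S_n$, where the $S_i$ are isomorphic non-abelian simple groups, and $C_G(M)=1$. If $S_1\cong\PSL_2(3^f)$ with $f$ odd, then (i) holds by Proposition~\ref{pslodd}. In the other cases, put $N=N_G(S_1)$ and $X=N/C_G(S_1)$.

Assume that $X\not\cong A_6$ or $\sqrt5\in K$. Proposition~\ref{almost} gives a good character $\psi$ of $X$, which we view as a character of $N$. It lies over $\theta\times1\times\dots\times1$ for some $1\ne\theta\in\irr(S_1)$. The inertia group of this character is contained in $N$. So $\psi^G$ is irreducible, and it is good by (F1).

Finally, let $X\cong A_6$ and $\sqrt5\notin K$. Then $G$ embeds in $A_6\wr S_n$ with $M$ as the base group. We may arrange that $P\le Q\wr S_n$, where $Q$ is a Sylow $2$-subgroup of $A_6$ with orbits $\{1,2\}$ and $\{3,4,5,6\}$. The deleted permutation module $W$ of $A_6$ over $K$ has two $Q$-invariant lines, spanned by $e_1-e_2$ and by $2e_1+2e_2-e_3-e_4-e_5-e_6$. So the absolutely irreducible module $V=\Lambda^2W$, of dimension $10$, has a $Q$-invariant line $L$. The $KG$-module $V^{\otimes n}$ is absolutely irreducible of dimension $10^n$, and it contains the $P$-invariant line $L^{\otimes n}$. Thus (ii) holds.
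\end{proof}

\end{document}
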